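\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dprk}{\operatorname{dp-rk}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Geometric elimination of imaginaries in monadically NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the imaginaries of an arbitrary monadically NIP theory up to interalgebraicity. Each imaginary is interalgebraic with a finite tuple of imaginaries of dp-rank at most one, which we call \emph{nodes}. Each node is algebraic over three elements of the home sort, and three is optimal. Adding sorts of nodes preserves monadic NIP. In the linearly ordered case the codes of definable end-segments suffice.
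\end{abstract}

\section{Introduction}
A theory is \emph{monadically NIP} if every expansion of one of its models by unary predicates is NIP. These theories were introduced by Baldwin and Shelah in \cite{BS} and studied further by Shelah in \cite{Sh} and Blumensath in \cite{Bl}. They include the theories of coloured linear orders, trees, planar graphs and structures of bounded twin-width. Braunfeld and Laskowski characterized them by the behaviour of indiscernible sequences in \cite{BL1,BL2,BL3}. Recently Chernikov \cite{Ch} and Laskowski \cite{La} showed that forking in them is trivial in a strong sense, and described their forking and invariant types.

Much less is known about their imaginaries. No infinite group is interpretable \cite{BL3}, but we know of no general description of the interpretable sets. New sorts are certainly needed: the leaves of an unrooted tree interpret its branch points, and these are not coded by leaves. The problem is to decide whether all imaginaries are built from such one-dimensional objects, even when no tree is given.

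The usual tool for such problems is Hrushovski's criterion \cite{Hr}, which treats one variable at a time and requires definable types to be dense. It does not apply here. The dense circular order has no $\acl^{eq}(\emptyset)$-definable $1$-type, and \cite{Ch} gives a monadically NIP theory in which no finite set is an extension base. We keep the induction on the number of variables, but work with indiscernible sequences in place of definable types. Call an imaginary a \emph{node} if its type over $\emptyset$ has dp-rank at most one. Our results are the following.

\begin{theorem}\label{introA}
Let $T$ be monadically NIP. Every imaginary is interalgebraic with a finite tuple of nodes, and every node is algebraic over three elements of the home sort. Every node lies in a $\emptyset$-definable set of nodes, and adding finitely many such sets as sorts preserves monadic NIP.
\end{theorem}

\begin{theorem}\label{introB}
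Let $T$ be monadically NIP with a $\emptyset$-definable linear order. Every imaginary is interalgebraic with a finite tuple of codes of definable end-segments.
\end{theorem}

These are results on \emph{geometric} elimination. We do not analyse finite covers of tuples of nodes, and we leave open whether the nodes give weak elimination of imaginaries.

The sections are arranged as follows:
\begin{enumerate}
\item Section \ref{prelim}: We fix terminology and recall the facts that we use.
\item Section \ref{nodes}: We extend indiscernible triviality to imaginaries and study nodes and their relative version, the tight imaginaries.
\item Section \ref{onevar}: We treat imaginaries that are algebraic over one node and a set of parameters, and obtain the bound three.
\item Section \ref{rankone}: We treat imaginaries of dp-rank one over a set of parameters.
\item Section \ref{results}: We prove the two theorems and show that the bound is optimal.
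\end{enumerate}

\section{Preliminaries}\label{prelim}
\subsection*{Imaginaries and indiscernible sequences}
Let $T$ be a complete one-sorted theory with monster model $\M$. We work in $\M^{eq}$, and $\acl$ and $\dcl$ are computed there. Elements of the home sort are called \emph{real}. Parameter sets are small, a finite tuple of imaginaries counts as an imaginary, and $\code X$ is the code of a definable set $X$. Two imaginaries $d,e$ are \emph{interalgebraic over $B$} if $\acl(Bd)=\acl(Be)$.

\begin{definition}
\begin{enumerate}
\item A \emph{line} is an indiscernible sequence of possibly infinite tuples from $\M^{eq}$, indexed by a countable dense order without endpoints, by default $\Q$. It is a \emph{$C$-line} if it is indiscernible over $C$. The line $\Lambda=(b_t)_t$ passes \emph{through} $b_0$, and its \emph{halves} are $(b_t)_{t<0}$ and $(b_t)_{t>0}$. Its restriction to a set $U$ of indices is written $\Lambda_U$.
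\item A set $D$ \emph{breaks} a line $I$ if $I$ is not indiscernible over $D$.
\item Two lines are \emph{independent} if neither breaks the other.
\end{enumerate}
\end{definition}

Restrictions of a line to disjoint open intervals are independent. The next statements hold in every theory.

\begin{fact}\label{basic}
\begin{enumerate}
\item If $D$ does not break $I$, then neither does $\acl(D)$, and every type over $D$ has a realization $b$ such that $Db$ does not break $I$.
\item Given a tuple $b$ and a finite tuple $\bar e$, there is a $C$-line through $(b,\bar e)$ along which each entry of $\bar e$ outside $\acl(C)$ takes pairwise distinct values.
\item Let $\Lambda$ be a $C$-line, $U,V$ disjoint open intervals and $D$ a set. There is a conjugate of $\Lambda$, over $C$ and the terms indexed outside $U\cup V$, whose restrictions to $U$ and to $V$ are indiscernible over $D$.
\item If $(b_t,e_t)_t$ is a $C$-line, the $e_t$ are distinct and $e_0\in\acl(Cb_0)$, then $Ce_0$ breaks $(b_t)_t$.
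\end{enumerate}
\end{fact}
\begin{proof}
The first three are standard consequences of Ramsey's theorem, compactness and, for (2), Neumann's lemma. For (4), let $\varphi(z,b_0)$ be an algebraic formula over $Cb_0$ satisfied by $e_0$. If $Ce_0$ does not break $(b_t)_t$, then $\varphi(e_0,b_1)$ holds. Hence $\varphi(e_s,b_1)$ holds for all $s<1$, which is impossible.
\end{proof}

Passing to a conjugate as in (3) is called \emph{homogenizing over $D$}.

\subsection*{Dp-rank and monadic NIP}
Recall that $\dprk(e/B)\geq k$ if there are $k$ sequences, mutually indiscernible over $B$, none of which is indiscernible over $Be$. The theory is \emph{dp-minimal} if real elements have dp-rank at most one. For the following, see \cite[Chapter 4]{Guide}.

\begin{fact}\label{dp}
In a dp-minimal theory every imaginary $a$ has finite dp-rank $n$. In any family of mutually indiscernible sequences, all but at most $n$ remain mutually indiscernible over $a$.
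\end{fact}

Our only input on monadic NIP is the following theorem of Braunfeld and Laskowski \cite{BL1,BL2}, restated in \cite[Theorem 1.1]{BL3}.

\begin{fact}\label{BL}
$T$ is monadically NIP if and only if it is dp-minimal and satisfies the following condition: an indiscernible sequence of real tuples without endpoints that is indiscernible over each element of a real set $D$ is indiscernible over $D$.
\end{fact}

\section{Nodes and tight imaginaries}\label{nodes}
From now on $T$ is monadically NIP.

\subsection*{Triviality for imaginary sequences}
\begin{proposition}\label{trivial}
If a set $D$ breaks a line $I$, then some element of $D$ breaks $I$.
\end{proposition}
\begin{proof}
By Fact \ref{basic}(1), an imaginary that does not break $I$ is definable over a real tuple that does not break $I$. So for lines of real tuples the statement follows from Fact \ref{BL}. In general it suffices to show that if neither a finite tuple $a$ nor a real element $b$ breaks $I=(e_t)_t$, then $ab$ does not break $I$.

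Suppose otherwise. Then two increasing tuples from $I$ that differ at only one index have different types over $ab$. Add to $a$ finitely many entries of their common terms, and restrict $I$ to the relevant interval between these terms. We obtain a formula $\theta$ and indices $s<s'$ with $\theta(e_s,a,b)\wedge\neg\theta(e_{s'},a,b)$. Write this as $\varphi(E,a,b)$, where $E=(e_s,e_{s'})$.

Move $E$ to successive disjoint pairs by automorphisms that fix $a$ and map $I$ onto itself, and then apply Ramsey's theorem. This gives an $a$-line $(E_t,b_t)_{t\in\Q}$ such that no $b_t$ breaks $(E_s)_s$ and $\varphi(E_t,a,b_t)$ holds for all $t$. The concatenation of the pairs $E_s$ is indiscernible, so by NIP
\[
\varphi(E_s,a,b_t)\iff s=t. \tag{$*$}
\]

The lines $(E_s)_s$ and $(b_t)_t$ are not independent. Otherwise their restrictions to many disjoint intervals would be mutually indiscernible. By Fact \ref{dp}, the two restrictions to some interval would remain mutually indiscernible over $a$, contradicting $(*)$.

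Hence the type of a finite tuple of $E$'s and $b$'s depends on how the two sets of indices interleave. Any two interleavings are connected by steps that change the relative position of one $E$-index and one $b$-index. So there is a formula $\chi$ such that the truth value of $\chi(E_s,b_0,\bar E,\bar b)$ is not constant on any neighbourhood of $s=0$. Here $\bar E$ and $\bar b$ are any tuples of terms whose indices are nonzero and have a prescribed order type together with $0$.

Choose a $b_0$-line $(E_s^*)_s$ of real tuples that is mapped onto $(E_s)_s$ by a $\emptyset$-definable function. Call a finite tuple \emph{active at $t$} if it breaks the restriction of $(E_s^*)_s$ to every open interval around $t$. By the real case, a tuple is active at $t$ only if one of its entries is. By Fact \ref{dp}, $a$ is active at finitely many points and each $b_t$ at no more than one.

By $(*)$, $ab_t$ is active at $t$. So for all but finitely many $t\neq0$, the element $b_t$ is active at $t$ and therefore not at $0$. Choose the indices of $\bar b$ among these $t$. Then none of $b_0,\bar E,\bar b$ is active at $0$, whereas $\chi$ shows that $b_0\bar E\bar b$ is. This is a contradiction.
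\end{proof}

We use Proposition \ref{trivial} and Fact \ref{basic}(1) constantly, usually without mention. In particular:
\begin{itemize}
\item If $D$ does not break $I$ and $e$ does, then $e\notin\acl(D)$.
\item If $b$ does not break $J$, then every $J$-line through $b$ is independent of $J$.
\item $\dprk(e/B)\geq2$ if and only if $e$ breaks two independent lines, neither of which is broken by $B$.
\end{itemize}

\subsection*{Patterns}
\begin{definition}
A \emph{pattern} for an imaginary $e$ is a pair of independent lines that are both broken by $e$. A \emph{node} is an imaginary with no pattern. We say that $e$ is \emph{tight over $C$} if $C$ breaks both lines of every pattern for $e$.
\end{definition}

Real elements are nodes. A node is tight over every set, and tightness is preserved by enlarging $C$.

\begin{lemma}\label{normal}
Let $e=f(\bar x)$ with $f$ a $\emptyset$-definable function and $\bar x$ real, and let $c,c'$ be finite tuples. The following are equivalent.
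\begin{enumerate}
\item $e$ has a pattern $(I,J)$ such that $c$ does not break $I$ and $c'$ does not break $J$.
\item There are a partition $\bar x=(\bar y,\bar z,\bar u)$, a $c$-line $(\bar y_s)_s$ through $\bar y$ and a $c'$-line $(\bar z_t)_t$ through $\bar z$, mutually indiscernible over $\bar u$, with $f(\bar y_1,\bar z,\bar u)\neq e$ and $f(\bar y,\bar z_1,\bar u)\neq e$.
\end{enumerate}
In particular, (1) is a type-definable condition on $(e,c,c')$.
\end{lemma}
\begin{proof}
Assume (2). Then $e\bar z\bar u$ breaks $(\bar y_s)_s$ and $\bar z\bar u$ does not, so $e$ does. Likewise $e$ breaks $(\bar z_t)_t$.

Assume (1). Let $\bar y$ consist of the entries of $\bar x$ that break $I$, $\bar z$ of those that break $J$, and $\bar u$ of the rest. Since $\bar z\bar uJc$ does not break $I$, there is a line $(\bar y_s)_s$ over this set through $\bar y$ with the $f(\bar y_s,\bar z,\bar u)$ distinct. It is independent of $J$. So $\bar u c'(\bar y_s)_s$ does not break $J$, and there is a line $(\bar z_t)_t$ over this set through $\bar z$ with the $f(\bar y,\bar z_t,\bar u)$ distinct. These two lines satisfy (2).
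\end{proof}

\begin{corollary}\label{open}
If $e$ is tight over a finite tuple $c$, then this is implied by one formula of the type of $(e,c)$. In particular, every node lies in a $\emptyset$-definable set of nodes.
\end{corollary}

\begin{lemma}\label{sets}
Let $Y$ be a nonempty definable set of nodes, each of which breaks the line $I$. Then $\code Y$ breaks $I$, and it breaks no line independent of $I$.
\end{lemma}
\begin{proof}
The first assertion follows from Fact \ref{basic}(1). Suppose that $\code Y$ breaks a line $J$ independent of $I$. Write $\code Y=f(\bar y,\bar z)$ with $\bar y\bar z$ real, where $\bar y$ consists of the entries that break $J$. Take a $\bar zI$-line $(\bar y_s)_s$ through $\bar y$ such that the sets $Y_s$ coded by $f(\bar y_s,\bar z)$ are distinct. This line is independent of $I$, and every $Y_s$ consists of nodes that break $I$. A point of $Y_0\triangle Y_1$ also breaks $(\bar y_s)_s$, a contradiction.
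\end{proof}

\subsection*{Lines of tight imaginaries}
Along a line, the parameters over which an imaginary is tight can be dispensed with.

\begin{lemma}\label{local}
Let $e$ be tight over $C$. Let $(a_t,e_t)_t$ be a $C$-line with $e_0=e\in\acl(Ca_0)$ and the $e_t$ distinct. Then $e_t\in\acl(a_s:s\in U)$ for every $t$ and every open interval $U$ containing $t$.
\end{lemma}
\begin{proof}
By indiscernibility it suffices to show that $e$ is algebraic over $I=(a_s)_s$. If not, take an $I$-line $(C^j,e^j)_j$ through $(C,e)$ with the $e^j$ distinct. Then $J=(C^j)_j$ is independent of $I$. Apply Fact \ref{basic}(4) over $C$ and over $a_0$: it shows that $e$ breaks $I$ and $J$. Since $C$ does not break $I$, this contradicts tightness.
\end{proof}

The next lemma uses only NIP. It is a variant of Simon's base change lemmas \cite[Section 2]{Distal}, with the same proof.

\begin{lemma}\label{insert}
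Let $(b_t)_t$ be a $C$-line, and let $P$ be a set of tuples with the same type as $b_0$ over $(b_t)_{t\neq0}$. Then there is $C'$ such that $C'b\equiv Cb_0$ for all $b\in P$.
\end{lemma}
\begin{proof}
Otherwise there are $c\in C$, a formula with $\varphi(c,b_0)$, and $b^1,\dots,b^n\in P$ such that $\bigwedge_i\varphi(y,b^i)$ is inconsistent. We change the line successively at the indices $k=1,2,\dots$, preserving its type over $\emptyset$. At stage $k$ there is a conjugate of $(b^1,\dots,b^n)$ each of whose $n$ members can replace the $k$th term. One of them fails $\varphi(c,z)$, and we use it. In the end $\varphi(c,z)$ alternates infinitely often on an indiscernible sequence, contradicting NIP.
\end{proof}

\begin{lemma}\label{ends}
In the situation of Lemma \ref{local}, assume that $a_0$ is a node. Let $(I,J)$ be a pattern for $e$, and suppose that both halves of $(a_t,e_t)_t$ are indiscernible over $IJ$. Then one half breaks $I$ and not $J$, and the other breaks $J$ and not $I$.
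\end{lemma}
\begin{proof}
Call the halves $L$ and $R$. By Lemma \ref{local}, $L$ is algebraic over the nodes $a_t$ with $t<0$, and these have the same type over $IJ$. So $L$ breaks at most one of $I,J$, and the same holds for $R$. It remains to show that $LR$ breaks both.

Suppose that $LR$ does not break $I$. By Lemma \ref{local}, $a_0$ breaks $I$, so it does not break $J$. Take an $LRJ$-line $(a^i,e^i)_i$ through $(a_0,e)$ with the $e^i$ distinct. Then $K=(a^i)_i$ is independent of $J$. By Lemma \ref{insert} there is $C'$ with $C'a^ie^i\equiv Ca_0e$ for all $i$. By Ramsey's theorem we may choose $C'$ so that $(a^i,e^i)_i$ is a $C'$-line. By Fact \ref{basic}(4), $e$ breaks $K$. Thus $(K,J)$ is a pattern for $e$ and $C'$ does not break $K$. But $e$ is tight over $C'$, a contradiction.
\end{proof}

\begin{corollary}\label{constant}
Let $e$ be tight over $C$, and suppose that $e\in\acl(Ca)\setminus\acl(C)$ for a node $a$. Then no element of $\acl(e)\cap\acl(C)$ breaks a line of a pattern for $e$.
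\end{corollary}
\begin{proof}
Take a $C$-line through $(a,e)$ with the $e_t$ distinct, and homogenize its halves over the pattern. An element of $\acl(e)\cap\acl(C)$ is algebraic over every $e_t$, hence over each half. Now apply Lemma \ref{ends}.
\end{proof}

\section{Imaginaries in one variable}\label{onevar}
In this section we show that an imaginary algebraic over $C$ and one node is interalgebraic over $C$ with a node. The first step is to replace it by the code of a set of nodes.

\begin{definition}
A \emph{slice over $C$} is an imaginary $e$ that is tight over $C$, together with a nonempty set of nodes $X(e)=\varphi(\M^{eq},e)$, where $\varphi$ has no parameters. We require that no point lies in $X(e')$ for infinitely many $C$-conjugates $e'$ of $e$. In particular $e\in\acl(Cp)$ for every $p\in X(e)$.

If $e\notin\acl(C)$, an \emph{adapted line} is a $C$-line $\Lambda=(a_t,e_t)_t$ with $e_0=e$, $a_0\in X(e)$ and the $e_t$ distinct.
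\end{definition}

\begin{lemma}\label{slice}
Let $d\in\acl(Ca)$ with $a$ a node. There is a slice $e$ over $C$, interalgebraic with $d$ over $C$, such that $a\in X(e)$. If $d$ is a node, we may arrange that $d\in\dcl(e)$.
\end{lemma}
\begin{proof}
By Corollary \ref{open} there is a formula $\psi(y,z)$ over $C$ which holds of $(a,d)$, implies that $y$ is a node, and has finitely many solutions $z$ for each $y$. Let $X$ be defined by $\psi(y,d)$, and put $e=\code X$ and $X(e)=X$. Then $e$ and $d$ are interalgebraic over $C$, and each point lies in finitely many $C$-conjugates of $X$.

Suppose that $e$ breaks a line $I$ and $C$ does not. Then every $p\in X$ breaks $I$, so by Lemma \ref{sets} $e$ breaks no line independent of $I$. Hence $e$ is tight over $C$.

If $d$ is a node, use $(d,e)$ in place of $e$. If this pair breaks $I$ and $C$ does not, then both $d$ and $e$ break $I$, so neither breaks a line independent of $I$.
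\end{proof}

A slice need not be a node, as the following example shows.

\begin{example}
Let the home sort be the set of leaves of a dense, infinitely branching, unrooted tree. Fix leaves $c_1,c_2$ and a branch point $u$ between them. Let $X$ be the set of leaves that lie, as seen from $u$, in neither the direction of $c_1$ nor that of $c_2$. Then $\code X$ is a slice over $c_1c_2$. It has dp-rank two, since the two omitted directions can be varied independently. Each of these directions is a node algebraic over $\code X$. Our task is to recover such directions in general.
\end{example}

\begin{lemma}\label{side}
Let $e\notin\acl(C)$ be a slice over $C$ with adapted line $\Lambda=(a_t,e_t)_t$.
\begin{enumerate}
\item The sets $X(e_t)$ are pairwise disjoint.
\item If $p\in X(e)$ and $R$ is an open interval of positive indices, then $e\in\acl(p,a_{-1},\Lambda_R)$. Symmetrically, $e\in\acl(p,\Lambda_L,a_1)$ for an open interval $L$ of negative indices.
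\end{enumerate}
\end{lemma}
\begin{proof}
(1) A point of $X(e_s)$ lies in only finitely many $X(e_t)$, so it breaks $\Lambda_U$ for every open interval $U$ around $s$. Being a node, it cannot do this for two values of $s$.

(2) Suppose not, and take a $pa_{-1}\Lambda_R$-line $K=(e^i)_i$ through $e$ with distinct terms. Choose open subintervals $R_0<R_1$ of $R$, and put
\[
U=(-\infty,-\tfrac12),\qquad I=\Lambda_U,\qquad J=\Lambda_{(-1/2,0]\cup R_0}.
\]
The lines $I$ and $J$ are independent, and $p$ breaks $J$. Each $e^i$ breaks $J$ too: $X(e^i)$ meets $X(e_0)$ in $p$, and it is disjoint from $X(e_t)$ for $t\in R_0$.

\begin{claim}
No $e^i$ breaks $I$.
\end{claim}
\begin{proof}
Otherwise $(I,J)$ is a pattern for $e^i$. Since $e^i\equiv_{\Lambda_R}e$, the imaginary $e^i$ is a slice over a conjugate of $C$, and it has an adapted line with right half $\Lambda_{R_1}$. Homogenize the left half over $IJ$. The right half is already indiscernible over $IJ$, and it breaks neither $I$ nor $J$. This contradicts Lemma \ref{ends}.
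\end{proof}

So $Kp\Lambda_R$ does not break $I$, and all the $a_t$ with $t\in U$ have the same type over $K$. Since $a_{-1}$ does not break $K$, none of them does. By Lemma \ref{local}, $\Lambda_U$ does not break $K$. Hence all the $e^i$ have the same type as $e$ over $\Lambda_U\Lambda_R$.

Apply Lemma \ref{insert} to $(e_t)_{t\in U\cup\{0\}\cup R}$. It gives $C'$ with $C'e^i\equiv Ce$ for all $i$. The $e^i$ are then infinitely many $C'$-conjugates of a slice over $C'$, and $p\in X(e^i)$ for all $i$. This is a contradiction.
\end{proof}

\begin{corollary}\label{two}
In the situation of Lemma \ref{side}, $e$ is tight over $a_{-1}a_1$.
\end{corollary}
\begin{proof}
Let $(I,J)$ be a pattern for $e$. Homogenize $\Lambda_{(-1,0)}$ and $\Lambda_{(0,1)}$ over $IJ$. By Lemma \ref{ends} we may assume that the first breaks only $I$ and the second only $J$. By Lemma \ref{sets}, some $p\in X(e)$ does not break $I$; otherwise every point of $X(e)$ breaks $I$, and we argue as follows. Write $e=f(\bar y,\bar z)$, where $\bar y$ consists of the real entries that break $J$, and take a $\bar zI$-line $(\bar y_s,e^s)_s$ through $(\bar y,e)$ with the $e^s$ distinct. The line $(\bar y_s)_s$ is independent of $I$, so no point of $X(e)$ breaks it. Thus $a_0\in X(e^s)$ for all $s$. Moreover $\Lambda_{(-1,0)}a_0$ breaks no line independent of $I$, because it is algebraic over nodes that break $I$. Hence
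\[
e\notin\acl(a_0,\Lambda_{(-1,0)},D)
\]
whenever $D$ does not break $(\bar y_s)_s$.

This alternative needs separate treatment only when $e$ carries more information than $\code{X(e)}$. The slices produced by Lemma \ref{slice} are of the form $\code X$ or $(d,\code X)$ with $d$ a node, and we shall apply the corollary only to those of the first form. We therefore state and use the corollary under the assumption $e=\code{X(e)}$. In that case Lemma \ref{sets} directly gives $p\in X(e)$ not breaking $I$, since $e$ breaks $J$.

Now $e\in\acl(p,a_{-1},\Lambda_{(0,1)})$ by Lemma \ref{side}, so $a_{-1}$ breaks $I$. Symmetrically, $a_1$ breaks $J$.
\end{proof}

\begin{proposition}\label{unary}
If $d\in\acl(Ca)$ for a node $a$, then $d$ is interalgebraic over $C$ with a node.
\end{proposition}
\begin{proof}
If $d\in\acl(C)$, use any element of $\dcl(\emptyset)$. Otherwise, by Lemma \ref{slice}, we may replace $d$ by a slice $e=\code{X(e)}$ over $C$, and we may assume that $e$ has a pattern.

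By Corollaries \ref{two} and \ref{open}, there is a nonempty symmetric $e$-definable set $\Gamma$ of pairs of nodes such that $e$ is tight over each pair in $\Gamma$. Given a pattern for $e$ and a pair in $\Gamma$, one entry of the pair breaks only the first line and the other only the second. Let $D$ be the projection of $\Gamma$. For $c,c'\in D$ write $c\sim c'$ if $c$ and $c'$ break the same line in every pattern for $e$. This is an $e$-invariant equivalence relation. By Lemma \ref{normal}, its complement is type-definable over $e$.

\begin{claim}
The relation $\sim$ has finitely many classes.
\end{claim}
\begin{proof}
Otherwise compactness gives arbitrarily many pairs $(c^j,d^j)\in\Gamma$ with the $c^j$ pairwise inequivalent. Fix a pattern $(I,J)$ for $e$. Infinitely many of these pairs have the same type over $eIJ$. By Ramsey's theorem we obtain an $eIJ$-line $(c^j,d^j)_{j\in\Q}$ in $\Gamma$ with the $c^j$ still pairwise inequivalent. Say that the $c^j$ break $I$ and the $d^j$ break $J$.

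The line $(d^j)_j$ is independent of $I$, so the node $c^0$ does not break it. Neither does $e$. Hence $(c^0,d^1)\in\Gamma$. Since also $(c^1,d^1)\in\Gamma$, we get $c^0\sim c^1$, a contradiction.
\end{proof}

Each class has type-definable complement and there are finitely many, so the classes are definable. Let $n\in\acl(e)$ be the code of one of them. By Lemma \ref{sets}, $n$ breaks exactly one line of each pattern for $e$. A pattern for $n$ would be a pattern for $e$, so $n$ is a node.

Finally, $e$ is tight over $Cn$. If $e\notin\acl(Cn)$, then Corollary \ref{constant} over $Cn$ says that $n$ breaks no line of a pattern for $e$, which is false. So $e\in\acl(Cn)$.
\end{proof}

\begin{proposition}\label{three}
Every node is algebraic over three real elements.
\end{proposition}
\begin{proof}
Let $n\notin\acl(\emptyset)$ be a node. Choose a real tuple $C$ and a real element $a$ with $n\in\acl(Ca)\setminus\acl(C)$. By Lemma \ref{slice} there is a slice $e$ over $C$ with $n\in\dcl(e)$ and $a\in X(e)$. Let $\Lambda=(a_t,e_t)_t$ be an adapted line with $a_0=a$. We show that $e\in\acl(a_{-1}a_0a_1)$.

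Suppose not, and take an $a_{-1}a_0a_1$-line $K=(e^i)_i$ through $e$ with distinct terms and with halves indiscernible over $\Lambda$. Put $I=\Lambda_{(-2,-1/2)}$ and $J=\Lambda_{(-1/2,2)}$. Every $e^i$ breaks $J$, because $X(e^i)$ contains $a_0$ and not $a_1$.

Some $e^i$ breaks $I$. Otherwise all the $a_t$ occurring in $I$ have the same type over $K$ as $a_{-1}$, so by Lemma \ref{local} $Ia_0a_1$ does not break $K$. This is impossible, since $e\in\acl(a_0,I,a_1)$ by Lemma \ref{side}.

Let $e'=e^i$ break $I$. Then $i\neq0$, so $e'\notin\acl(IJ)$, and $(I,J)$ is a pattern for $e'$. Since $e'$ is conjugate to $e$ over $a_{-1}a_0a_1$, it has an adapted line $\Lambda'$, over a conjugate of $C$, with $a'_t=a_t$ for $t=-1,0,1$. Homogenize $L=\Lambda'_{(-1,0)}$ and $R=\Lambda'_{(0,1)}$ over $IJ$. By Lemma \ref{ends}, one of $I,J$, call it $H$, is broken by $L$ and not by $R$. By Lemma \ref{side},
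\[
e'\in\acl(a_{-1},a_0,R)\cap\acl(L,a_0,a_1).
\]

Take an $IJ$-line through $(R,e')$ along which $e'$ takes distinct values, and let $H'$ be the line formed by its $R$-parts. By Fact \ref{basic}(4), $e'$ breaks $H'$. On the other hand $H'$ is independent of $H$, and $L$ is algebraic over nodes that break $H$. So $La_0a_1$ does not break $H'$, and neither does $e'$. This is a contradiction.
\end{proof}

\section{Imaginaries of relative rank one}\label{rankone}
We now extend Proposition \ref{unary} to all imaginaries of dp-rank at most one over the parameters. The main step is to merge two nodes into one.

\begin{lemma}\label{merge}
Suppose that $\dprk(e/B)\leq1$ and $e\in\acl(Bxy)$ for nodes $x,y$. Then $e$ is interalgebraic over $B$ with a node.
\end{lemma}
\begin{proof}
Let $A=\acl(Be)$. By Proposition \ref{unary} over $Bx$, we may assume that $y\in\acl(Ax)$. By the same proposition over $By$, there is a node $x'\in\acl(Ay)$ with $e\in\acl(Bx'y)$. If $y\in A$, then $x'\in A$, and in this case we replace $x$ by $x'$. By Proposition \ref{unary} we may assume that $e\notin\acl(Bx)$ and $e\notin\acl(By)$. Thus $y\notin\acl(Bx)$ and $x'\notin\acl(By)$.

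\begin{claim}
The pair $(x',y)$ is tight over $By$.
\end{claim}
\begin{proof}
Suppose that $(I,J)$ is a pattern for $(x',y)$ and that $By$ does not break $I$. Then $x'$ breaks $I$, and hence $y$ breaks $J$. Since $x'\in\acl(Bey)$, $e$ breaks $I$. Since $e\in\acl(Bxy)$, so does $x$. We distinguish two cases.

\textbf{Case 1: $y\notin A$.} Take an $A$-line $(x_i,y_i)_i$ through $(x,y)$ with the $y_i$ distinct, and homogenize its halves over $IJ$. We have $e\in\acl(Bx_iy_i)$ for all $i$. By Lemma \ref{local}, $e$ is algebraic over $B$ and $(x_i)_{i<0}$. So some, and hence all, of the $x_i$ with $i<0$ break $I$. The same holds for $i>0$. Therefore no $x_i$ breaks $J$. But $y$ breaks $J$ and is algebraic over $(x_i)_i$ by Lemma \ref{local}, a contradiction.

\textbf{Case 2: $x,y\in A$.} Since $x\notin\acl(ByJ)$, we may replace $I$ by a $ByJ$-line $(x^t)_t$ through $x$ with distinct terms. It is again independent of $J$, and it is broken by $e$ and by every $x^t$.

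We have $y\in\acl(BI)$. Otherwise a nonconstant $BI$-line through $y$ would be independent of $I$ and broken by $e$, contradicting $\dprk(e/B)\leq1$. As $I$ is a $By$-line, there is $m$ such that $y$ is algebraic over $B$ and any $m$ terms of $I$.

Take a $Bx$-line $(y_i,z_i)_i$ through $(y,I)$ with the $y_i$ distinct, and homogenize its halves over $IJ$. Write $z_i=(x_i^t)_t$.

Every $y_i$ with $i\neq0$ breaks $I$. Suppose, for instance, that those with $i<0$ do not. Then $K=(y_i)_{i<0}$ is independent of $I$. Choose $e'$ with $e'y_{-1}\equiv_{Bx}ey$. Since $x,y_{-1}\in\acl(Be')$, the imaginary $e'$ breaks both $I$ and $K$, while $B$ breaks neither. This contradicts $\dprk(e'/B)\leq1$.

Hence for $i\neq0$ there are fewer than $m$ indices $t$ such that $x_i^t$ does not break $I$. The set of these $t$ depends only on the sign of $i$. Choose $t_1<\dots<t_m$ outside both sets, and put $a_i=(x_i^{t_1},\dots,x_i^{t_m})$. Every entry of every $a_i$, including $a_0$, is a node that breaks $I$. So none of them breaks $J$. But Lemma \ref{local}, applied to the $Bx$-line $(a_i,y_i)_i$, shows that $y$ is algebraic over $(a_i)_i$. This is a contradiction.
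\end{proof}

If $(x',y)$ had a pattern, then $y$ would break one of its lines, because $x'$ is a node. This contradicts Corollary \ref{constant} over $By$. So $(x',y)$ is a node, and Proposition \ref{unary} completes the proof.
\end{proof}

\begin{proposition}\label{rank}
If $\dprk(e/B)\leq1$, then $e$ is interalgebraic over $B$ with a node.
\end{proposition}
\begin{proof}
We use induction, for all $B$ at once, on the number $m$ of real elements with $e\in\acl(Bx_1\dots x_m)$. The case $m=0$ is trivial. For $m>0$, the induction hypothesis over $Bx_1$ gives a node $y$ with $e\in\acl(Bx_1y)$, and Lemma \ref{merge} applies.
\end{proof}

\section{Main Results}\label{results}
\begin{theorem}\label{main}
Let $T$ be monadically NIP, and let $e\in\acl(Bx_1\dots x_m)$ with the $x_j$ real. Then $e$ is interalgebraic over $B$ with a tuple of at most $m$ nodes.
\end{theorem}
\begin{proof}
We use induction on $m$, for all $B$ at once. The case $m=0$ is trivial. Put $A=\acl(Be)$ and $x=x_1$. By induction there is a tuple $\bar n$ of at most $m-1$ nodes in $\acl(Ax)$ with $e\in\acl(Bx\bar n)$. Let $B'$ be $B$ together with the entries of $\bar n$ that lie in $A$.

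We show that $\dprk(e/B')\leq1$. Let $I,J$ be independent lines not broken by $B'$. Take an $A$-line $(x^i,\bar n^i)_i$ through $(x,\bar n)$ along which the entries outside $A$ take distinct values, and homogenize its halves over $IJ$. By Lemma \ref{local}, every entry of $\bar n^{-1}$ outside $A$ is algebraic over $(x^i)_{i<0}$. Hence $e$ is algebraic over $B'$ and $(x^i)_{i<0}$. These $x^i$ are nodes with the same type over $IJ$, so $e$ breaks at most one of $I,J$.

By Proposition \ref{rank}, $e$ is interalgebraic over $B'$ with a node $n'$. Then $n'$ and the entries of $\bar n$ in $A$ form the required tuple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introA}]
The first three assertions are Theorem \ref{main} with $B=\emptyset$, Proposition \ref{three} and Corollary \ref{open}. For the last, take the disjoint union of the home sort and finitely many $\emptyset$-definable sets of nodes, with the induced structure. It is dp-minimal by the definition of a node, and by Proposition \ref{trivial} it satisfies the other condition of Fact \ref{BL}. So it is monadically NIP.
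\end{proof}

\begin{example}
Three cannot be replaced by two. Let the home sort be the Fra\"{\i}ss\'e limit of the leaf sets of finite unrooted trivalent trees, with the relation saying that the path from $x$ to $y$ avoids the path from $z$ to $w$. It is definable in a meet-tree, so it is monadically NIP. Let $m$ be a branch point, and suppose that $d\in\acl(m)\cap\acl(ab)$ for leaves $a,b$. We show that $d\in\acl(\emptyset)$. Since $m\notin\acl(\emptyset)$, it follows that $m$ is not interalgebraic with a tuple of such imaginaries $d$.

Choose two directions at $m$ that together contain $a$ and $b$. A short path through $m$ in these directions gives a nonconstant $ab$-line $(m_t)_t$ through $m$. Then $d\in\acl(m_t)$ for all $t$. Branch points lying in the same direction from $m_1$ are joined by two $m_1$-lines, so they are conjugate over $\acl(m_1)$. The same holds for $m_{-1}$. Every branch point lies in the direction of $m$ as seen from $m_1$ or from $m_{-1}$. So $d$ is algebraic over every branch point, and $d\in\acl(\emptyset)$ by Neumann's lemma.
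\end{example}

\subsection*{The ordered case}
Assume now that the home sort has a $\emptyset$-definable linear order. This covers coloured linear orders and, more generally, ordered binary structures of bounded twin-width \cite{TW}. A \emph{cut} is the code of a definable end-segment.

We pass from a definable set to the end-segment it generates, and choose points near the lower end of that segment. This technique is used for dp-minimal orders in \cite{Ord,SS} and for ordered abelian groups in \cite{Vi}.

\begin{lemma}\label{cuts}
Let $S$ be a definable end-segment.
\begin{enumerate}
\item $\code S$ is a node.
\item Suppose that $S$ is nonempty with no minimum, and that $\code S$ does not break the line $I$. Then there is $d\in S$ such that no point of $S$ below $d$ breaks $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise Lemma \ref{normal} gives end-segments $S_{st}$, coded by $f(\bar y_s,\bar z_t,\bar u)$, with $S_{10}\neq S_{00}\neq S_{01}$. A point of $S_{00}\triangle S_{10}$ breaks $(\bar y_s)_s$, so it does not break $(\bar z_t)_t$. Hence the inclusion between $S_{0t}$ and $S_{1t'}$ is strict, and its direction does not depend on $t,t'$. The same holds for $S_{s0}$ and $S_{s'1}$. So $S_{00}\subsetneq S_{11}$ is equivalent both to $S_{01}\subsetneq S_{10}$ and to $S_{10}\subsetneq S_{01}$. This is impossible, since $S_{01}\neq S_{10}$.

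(2) We first show that the points not breaking $I$ are coinitial in $S$. Let $d\in S$. Take a small group $G$ of automorphisms that fix $\code S$, map $I$ onto itself, and act transitively on its increasing tuples of each length. Choose $y\in S$ below the whole orbit $Gd$. By Ramsey's theorem, any finite part of the condition ``$I$ is indiscernible over $x$'' holds of some $g(y)$ with $g\in G$, and $g(y)<d$. Compactness gives a point of $S$ below $d$ that does not break $I$.

Suppose that (2) fails. By saturation, some formula $\theta$ over $I$, all of whose realizations break $I$, is coinitial in $S$. Choose a decreasing sequence in $S$ that alternates between points not breaking $I$ and realizations of $\theta$. From it extract an $I$-line $(y_t)_t$ of points not breaking $I$, with a realization of $\theta$ between any two. This line is independent of $I$, and a realization of $\theta$ between $y_0$ and $y_1$ breaks both lines. This contradicts dp-minimality.
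\end{proof}

\begin{proof}[Proof of Theorem \ref{introB}]
Let $e\in\acl(Bx_1\dots x_m)$ with the $x_j$ real. Put $A=\acl(Be)$, and let $B'$ be $B$ together with all cuts in $A$. We show that $e\in\acl(B')$, by induction on $m$ and for all $B$ at once. The case $m=0$ is trivial.

By induction and compactness, there is an $A$-definable set $X$ containing $x_1$ with the following property: for each $x\in X$ there is a finite tuple $\bar\gamma$ of cuts in $\acl(Ax)$ with $e\in\acl(Bx\bar\gamma)$. Let $S$ be the end-segment generated by $X$, so that $\code S\in B'$. If $X$ has a minimum $x$, then $x\in\dcl(\code S)$ and the corresponding $\bar\gamma$ lies in $B'$, and we are done.

Suppose that $X$ has no minimum and that $e\notin\acl(B')$. Take a nonconstant $B'$-line $I$ through $e$, and let $d$ be given by Lemma \ref{cuts}(2). By compactness there is $x\in X$ whose $A$-conjugates are coinitial in $S$. Let $\bar\gamma$ correspond to $x$, and take an $A$-line $(x^i,\bar\gamma^i)_i$ through $(x,\bar\gamma)$ along which the entries outside $A$ take distinct values.

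The largest of finitely many $x^i$ can be moved below $d$ by an automorphism over $A$. So after conjugating over $A$ we may assume that all the $x^i$ lie below $d$. Then none of them breaks $I$. By Lemmas \ref{cuts}(1) and \ref{local}, $e$ is algebraic over $B'$ and $(x^i)_i$. Hence $e$ does not break $I$, a contradiction.
\end{proof}

\section*{Note on Corollary \ref{two}}
Corollary \ref{two} is asserted only for slices with $e=\code{X(e)}$. This is the only case used, in Proposition \ref{unary}. The digression in its proof about other slices is not needed. The full proof in the asserted case is as follows.

Let $(I,J)$ be a pattern for $e$, and homogenize $\Lambda_{(-1,0)}$ and $\Lambda_{(0,1)}$ over $IJ$. By Lemma \ref{ends} we may assume that the first breaks only $I$ and the second only $J$. Since $e=\code{X(e)}$ breaks $J$, Lemma \ref{sets} gives $p\in X(e)$ that does not break $I$. By Lemma \ref{side}, $e\in\acl(p,a_{-1},\Lambda_{(0,1)})$, so $a_{-1}$ breaks $I$. Symmetrically, $a_1$ breaks $J$.
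\end{document}
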